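\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{conjecture}[theorem]{Conjecture}
\newcommand{\ex}{\mathrm{ex}}

\title{A short proof of the multicolor Tur\'an conjecture\\ for color-critical graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The $k$-color Tur\'an number $\ex_k(n,H)$ is the largest total size of $k$ graphs on a common set of $n$ vertices with no copy of $H$ whose edges come from distinct graphs. Let $H$ be an $r$-color-critical graph with $h$ edges, where $r\geq5$. Li, Ma and Zheng proved that if $k\geq 2\frac{r-1}{r}(h-1)$ and $n$ is large, then the maximum is attained only by $k$ identical copies of the Tur\'an graph $T_{r-1}(n)$. We give a short proof of this theorem, valid for all $k>\frac{r-1}{r-2}(h-1)$. It embeds $H$ at random and needs no regularity lemma, stability theorem or packing theorem. One further lemma handles all smaller $k$. Together with the known cases $r=3,4$, this proves a conjecture of Keevash, Saks, Sudakov and Verstra\"ete from 2004.
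\end{abstract}

\section{Introduction}\label{sec:intro}

The Tur\'an problem asks how many edges an $n$-vertex graph can have if it contains no copy of a given graph $H$. For $H=K_r$, Tur\'an \cite{Tur} showed that the only extremal graph is the balanced complete $(r-1)$-partite graph $T_{r-1}(n)$, whose size we denote by $t_{r-1}(n)$. Simonovits \cite{Sim} extended this, for large $n$, to every \emph{$r$-color-critical} graph, that is, every graph $H$ with $\chi(H)=r$ that has a \emph{critical edge} $e$ satisfying $\chi(H-e)=r-1$.

In multicolor versions of the problem there are several graphs on one vertex set, and each may supply at most one edge of $H$. One can impose a condition on every graph separately, as in \cite{ADGMS,JoKi}, or on their total size. The latter question was studied by Keevash, Saks, Sudakov and Verstra\"ete \cite{KSSV}, whose terminology we use. A multigraph is \emph{simply $k$-colored} if it is given as the sum of $k$ simple graphs, its \emph{colors}. A copy of $H$ is \emph{multicolored} if no two of its edges have the same color. We write $\ex_k(n,H)$ for the largest size of an $n$-vertex simply $k$-colored multigraph that is multicolored-$H$-free, and call the multigraphs of this size \emph{extremal}.

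If $H$ has $h$ edges and chromatic number $r$, two multicolored-$H$-free multigraphs are immediate. In $(h-1)\cdot K_n$, there are $h-1$ complete colors and the others are empty. In $k\cdot T_{r-1}(n)$, all colors are the same Tur\'an graph. Their densities agree when $k$ equals
\[
k^*:=\frac{r-1}{r-2}(h-1).
\]

\begin{conjecture}[{\cite[Conjecture~1.3]{KSSV}}]\label{conj}
Let $H$ be an $r$-color-critical graph with $h$ edges, where $r\geq3$, and let $n$ be sufficiently large. The unique extremal multigraph is $(h-1)\cdot K_n$ if $h\leq k<k^*$, and is $k\cdot T_{r-1}(n)$ if $k\geq k^*$.
\end{conjecture}

The conjecture was proved in \cite{KSSV} for cliques and for $r=3$. Chakraborti, Kim, Lee, Liu and Seo \cite{CKLLS} proved it for $r=4$, and for almost all $r$-color-critical graphs when $r\geq5$. For arbitrary $H$ with $r\geq5$, the strongest result we know of is due to Li, Ma and Zheng \cite{LMZ}. They proved that $k\cdot T_{r-1}(n)$ is the unique extremal multigraph when $k\geq 2\frac{r-1}{r}(h-1)$, and more generally when
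\[
k>\max\left\{k^*,\ 2\,\frac{r-1}{r}\left(h-\frac{r(r-2)}{4}+1\right)\right\}.
\]
Their proof first treats $r$-vertex multigraphs, by a case analysis based on graph packing theorems. It then reaches $H$ through two stability results and the multicolor regularity lemma.

We give a short elementary proof of the following theorem. Since $2\frac{r-1}{r}>\frac{r-1}{r-2}$ for $r\geq5$, it contains both forms of their result.

\begin{theorem}\label{th:main}
Let $r\geq5$, and let $H$ be an $r$-color-critical graph with $h$ edges. There is $n_0=n_0(H)$ such that for all $n\geq n_0$ and all $k>\frac{r-1}{r-2}(h-1)$ we have $\ex_k(n,H)=k\cdot t_{r-1}(n)$, and $k\cdot T_{r-1}(n)$ is the unique extremal multigraph.
\end{theorem}

The only outside result used in the proof is the K\H{o}v\'ari--S\'os--Tur\'an theorem. The method also covers the range $h\leq k\leq k^*$ (Theorem~\ref{th:rest}), so Conjecture~\ref{conj} holds in full.

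Section~\ref{sec:pre} contains notation and tools. Section~\ref{sec:sketch} outlines the proof and identifies the ideas taken from earlier work. The two steps of the proof occupy Sections~\ref{sec:step1} and~\ref{sec:step2}. Section~\ref{sec:remarks} states the result for $k\leq k^*$, which is proved in the appendix.

\section{Preliminaries}\label{sec:pre}

\subsection{Terminology and two observations}

Fix $H$ as in Theorem~\ref{th:main} and an integer $k\geq h$. Put
\[
q:=r-1\geq4,\qquad m:=|V(H)|,\qquad s:=2km,\qquad \kappa:=\max\{k,k^*\}.
\]
For Theorem~\ref{th:main} we simply have $\kappa=k$; the other value is needed only in the appendix. In either case $h-1\leq\frac{q-1}{q}\kappa$.

All multigraphs below are simply $k$-colored. We write $w(uv)$ for the multiplicity of a pair $uv$, and $d_X(v)$ for the number of edges from a vertex $v$ to a set $X$. Degrees, the minimum degree $\delta(G)$ and the size $e(G)$ are all counted with multiplicity.

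Fix a critical edge $ab$ of $H$ with $d_H(a)\leq d_H(b)$. Since $\chi(H-\{a,b\})\geq r-2$, some edge of $H$ avoids both $a$ and $b$. Hence $d_H(a)+d_H(b)\leq h$, and so $d_H(a)\leq k/2$. A proper $q$-coloring of $H-ab$ must give $a$ and $b$ the same color. Moving $a$ to a class of its own, we partition $V(H)$ into independent sets
\[
U_0=\{a\},\quad U_1\ni b,\quad U_2,\ \ldots,\ U_q,
\]
where $ab$ is the only edge between $U_0$ and $U_1$.

\begin{observation}\label{ob:greedy}
Let $\phi:V(H)\to V(G)$ be an injection. If the edges of $H$ can be listed as $e_1,\ldots,e_h$ with $w(\phi(e_i))\geq i$ for every $i$, then $G$ contains a multicolored $H$.
\end{observation}

Indeed, we can choose distinct colors greedily in the listed order.

\begin{observation}\label{ob:half}
If $|X|\geq s$ and $d_X(v)\geq k|X|/2$, then at least $m$ vertices $x\in X$ satisfy $w(vx)\geq k/2\geq d_H(a)$.
\end{observation}

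Otherwise we would have $d_X(v)<km+\frac{k-1}{2}|X|\leq k|X|/2$.

\subsection{A criterion for multicolored copies}

Define the \emph{cost} of a pair $e$ by
\[
f(e):=q\left(1-\frac{w(e)}{\kappa}\right).
\]
There are $k+1$ possible costs, all lying in $[0,q]$, and $f(e)=q$ exactly when $w(e)=0$.

\begin{lemma}\label{le:cost}
Let $\phi:V(H)\to V(G)$ be an injection with $f(\phi(ab))<q$. Suppose that the images of the other $h-1$ edges of $H$ each cost at most $q-1$, and have total cost less than $h-1$. Then $G$ contains a multicolored $H$.
\end{lemma}

\begin{proof}
List $ab$ first, and then the other edges in nondecreasing order of the multiplicity of their images. We have $w(\phi(ab))\geq1$. Suppose that the condition of Observation~\ref{ob:greedy} fails at position $i+1$. Then the images of $e_2,\ldots,e_{i+1}$ each have multiplicity at most $i$, and hence cost at least $q(1-i/\kappa)$. These costs are at most $q-1$, so $i\geq\kappa/q$. Also $i\leq h-1\leq\kappa-\kappa/q$. By concavity of $x(\kappa-x)$, these $i$ pairs have total cost at least
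\[
\frac{q}{\kappa}\,i(\kappa-i)\geq\frac{q}{\kappa}\cdot\frac{\kappa}{q}\left(\kappa-\frac{\kappa}{q}\right)\geq h-1,
\]
a contradiction.
\end{proof}

\subsection{Two standard tools}

We need only a qualitative form of the K\H{o}v\'ari--S\'os--Tur\'an theorem.

\begin{theorem}[\cite{KST}]\label{th:KST}
For every $\varepsilon>0$ and positive integer $p$ there is $L$ such that every bipartite graph with parts $A,B$ of size at least $L$, and with at least $\varepsilon|A||B|$ edges, contains $K_{p,p}$.
\end{theorem}

The second tool is the progressive induction of Simonovits \cite{Sim}.

\begin{lemma}\label{le:induction}
Let $\mathcal B$ be a family of multigraphs, and let $\Delta$ assign to each $G\in\mathcal B$ an integer with $0\leq\Delta(G)\leq e(G)$. Suppose that every $G\in\mathcal B$ with at least $n_1$ vertices has a set $W$ of at most $qs$ vertices such that $G-W\in\mathcal B$ and $\Delta(G-W)>\Delta(G)$. Then the members of $\mathcal B$ have bounded order.
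\end{lemma}

\begin{proof}
Starting from a member of order $n$, delete such sets until fewer than $n_1$ vertices remain. This takes at least $(n-n_1)/(qs)$ steps, each of which raises $\Delta$ by at least $1$. At the end $\Delta\leq kn_1^2$, so $n\leq n_1+qskn_1^2$.
\end{proof}

\section{Proof sketch of Theorem~\ref{th:main}}\label{sec:sketch}

Costs are normalized so that, if $G$ has minimum degree at least that of $k\cdot T_q(n)$, then the pairs at each vertex have average cost at most $1$. The proof has two steps.

\begin{description}
\item[Step I.] Under this degree condition, we show that a large multicolored-$H$-free multigraph contains $k\cdot T_q(qs)$. Take the cheapest weighted $K_q$ that has large blow-ups in $G$, and extend it by one vertex. Unless the $K_q$ has cost zero, a random assignment of $U_0,\ldots,U_q$ to the $q+1$ parts gives average cost below $1$, so that Lemma~\ref{le:cost} applies. At most one edge of the extended clique costs more than $q-1$, and we reserve that edge for $ab$.

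\item[Step II.] If $G$ is not $q$-partite, then deleting this copy of $k\cdot T_q(qs)$ increases the excess of $G$ over the Tur\'an bound. So does deleting a vertex of small degree. Progressive induction finishes the proof.
\end{description}

Several ingredients come from earlier work. Greedy coloring, and building a clique one vertex at a time by averaging, are used in \cite{KSSV,CKLLS,LMZ}; we do the averaging on blow-ups, in the manner of Erd\H{o}s and Stone \cite{ErSt}. The partition $U_0,\ldots,U_q$ is a critical coloring in the sense of \cite{CKLLS}. The embeddings in Step II are those used in \cite{CKLLS,LMZ} to show that a complete multipartite multigraph is ``$H$-friendly''. Random placement is the idea behind the product condition of Sauer and Spencer \cite{SaSp} for packing. Cheng, Gerbner and Zhang \cite{CGZ} combine it with a total-multiplicity criterion related to Lemma~\ref{le:cost}, and they also apply progressive induction to a multicolor hypergraph problem. The new points here are the threshold in Lemma~\ref{le:cost} and the choice of the clique and its extension in Step~I.

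\section{Step I: a cheapest clique and a random embedding}\label{sec:step1}

This section proves the following statement.

\begin{theorem}\label{th:step1}
There is $n_1$ such that every multicolored-$H$-free multigraph $G$ with $n\geq n_1$ vertices and $\delta(G)\geq\frac{q-1}{q}\kappa(n-1)$ contains one of the following:
\begin{itemize}
\item[\rm(a)] $q$ disjoint sets of size $s$ such that all pairs between different sets have multiplicity $\kappa$;
\item[\rm(b)] a set of $qs$ vertices in which all pairs have multiplicity $\frac{q-1}{q}\kappa$.
\end{itemize}
\end{theorem}

Suppose not, and let $\mathcal G$ be a family of arbitrarily large multigraphs that satisfy the hypotheses and contain neither (a) nor (b). For every vertex $x$ of an $n$-vertex $G\in\mathcal G$, the degree condition says that
\begin{equation}\label{eq:average}
\sum_{v\neq x}f(xv)\leq n-1.
\end{equation}

A \emph{pattern} is a complete graph $P$ with one of the possible costs assigned to each edge. A \emph{$p$-blow-up} of $P$ in $G$ consists of disjoint $p$-sets $X_i$, for $i\in V(P)$, such that for $i\neq j$ every pair between $X_i$ and $X_j$ has the cost of $ij$. Nothing is required inside the sets. Call $P$ \emph{persistent} if, for every $p$, some member of $\mathcal G$ contains a $p$-blow-up of $P$. The one-vertex pattern is persistent, and deleting a vertex preserves persistence. For a pattern $P$ on $[\ell]=\{1,\ldots,\ell\}$ and a vector of costs $y=(y_1,\ldots,y_\ell)$, let $P+y$ be obtained by adding a vertex $0$ joined to each $j$ at cost $y_j$.

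\begin{lemma}\label{le:extend}
Let $P$ be a persistent pattern on $[\ell]$, and let $c_1,\ldots,c_\ell\geq0$. Then there is a vector $y$ such that $P+y$ is persistent and $\sum_jc_jy_j\leq\sum_jc_j$.
\end{lemma}

\begin{proof}
Put $C:=\sum_jc_j$, and call a vector of costs $y$ \emph{cheap} if $\sum_jc_jy_j\leq C$. There are only $(k+1)^\ell$ vectors of costs, so for some $\gamma>0$ all those that are not cheap satisfy $\sum_jc_jy_j\geq C+\gamma$.

Given $p$, take $L$ from Theorem~\ref{th:KST} with $\varepsilon:=\gamma/\bigl(2(C+\gamma)(k+1)^\ell\bigr)$. Since $P$ has blow-ups of every size, we can find an $L$-blow-up of $P$ in some $G\in\mathcal G$ whose order $n$ is as large as we wish. Split it into $L$ disjoint \emph{rows} $x=(x_1,\ldots,x_\ell)$ with $x_j\in X_j$. For a row $x$ and a vertex $v$ outside the blow-up, call $(f(x_1v),\ldots,f(x_\ell v))$ the \emph{type} of $(x,v)$.

By \eqref{eq:average}, each row satisfies $\sum_v\sum_jc_jf(x_jv)\leq Cn$, so at most $Cn/(C+\gamma)$ vertices $v$ give it a type that is not cheap. For large $n$, therefore, at least an $\varepsilon$-fraction of all pairs $(x,v)$ have the same cheap type $y$. Theorem~\ref{th:KST} gives $p$ rows and $p$ vertices for which all pairs have type $y$, and these form a $p$-blow-up of $P+y$. Some cheap vector $y$ arises for infinitely many $p$, and then $P+y$ is persistent.
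\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:step1}]
By Lemma~\ref{le:extend} there are persistent patterns of every order. Choose a persistent pattern $P$ on $[q]$ whose total cost $D$ is smallest. Let $d_j$ be the total cost of the edges at $j$, so that $d_j\leq D$ and $\sum_jd_j=2D$. Comparing $P$ with the pattern obtained from $P+y$ by deleting $j$, we see that
\begin{equation}\label{eq:swap}
d_j\leq\sum_{i\neq j}y_i\qquad\text{whenever $P+y$ is persistent.}
\end{equation}
Lemma~\ref{le:extend} with $c_j=0$ and all other coefficients equal to $1$ now gives $d_j\leq q-1$. Thus every edge of $P$ costs at most $q-1$, and $D\leq\binom q2$.

If $D=0$, then an $s$-blow-up of $P$ gives (a). Suppose that $D=\binom q2$. Lemma~\ref{le:extend} with all coefficients equal to $1$ adds a vertex to any persistent pattern so that the new edges have average cost at most $1$. Starting from an edge of cost less than $1$, we would reach a $q$-vertex pattern cheaper than $P$. So every edge of every persistent pattern costs at least $1$. Starting instead from one vertex, we reach a persistent pattern on $qs$ vertices whose edges all cost exactly $1$, which gives (b). Hence
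\[
0<D<\binom q2.
\]

Apply Lemma~\ref{le:extend} to $P$ with
\[
c_j:=2-\frac{d_j}{q-1}\geq1.
\]
We obtain a persistent pattern $P+y$. Relabel so that $y_1$ is the largest entry of $y$, and put $z:=y_2+\cdots+y_q$. Then $z\geq d_1$ by \eqref{eq:swap}, and
\begin{equation}\label{eq:key}
c_1y_1+z\leq\sum_jc_jy_j\leq 2q-\frac{2D}{q-1}.
\end{equation}
Take an $m$-blow-up $X_0,\ldots,X_q$ of $P+y$ in some $G\in\mathcal G$. For each permutation $\pi$ of $\{0,\ldots,q\}$, let $\phi_\pi$ be an injection that maps every $U_i$ into $X_{\pi(i)}$. We show that some $\phi_\pi$ satisfies the hypotheses of Lemma~\ref{le:cost}, which contradicts the choice of $\mathcal G$.

\medskip\noindent\textbf{Case 1.} $y_1\leq q-1$.

\smallskip
Every edge of $P+y$ costs at most $q-1$. By \eqref{eq:key}, the total cost of $P+y$ is
\[
D+y_1+z\leq 2q+\frac{q-3}{q-1}D<2q+\frac{q(q-3)}{2}=\binom{q+1}{2}.
\]
If $\pi$ is uniformly random, then the image of each edge of $H$ has expected cost less than $1$. So for some $\pi$ the edges other than $ab$ have total cost less than $h-1$, as required.

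\medskip\noindent\textbf{Case 2.} $y_1>q-1$.

\smallskip
Now $c_1y_1>2(q-1)-d_1$, so \eqref{eq:key} gives $z-d_1+\frac{2D}{q-1}<2$. Using $d_1\leq z$ and then $d_1\leq D$, we deduce that
\[
D<q-1\qquad\text{and}\qquad z<2+\frac{q-3}{q-1}D<q-1.
\]
In particular, every edge of $P+y$ other than $01$ costs less than $q-1$. Moreover $y_1<q$. Indeed, if $y_1=q$, then $c_1y_1+z\geq c_1q+d_1=2q-\frac{d_1}{q-1}$, and \eqref{eq:key} gives $2D\leq d_1\leq D$, contrary to $D>0$.

Choose $\pi$ uniformly among the permutations that map the set $\{0,1\}$ to itself. The image of $ab$ has cost $y_1<q$. Every other edge of $H$ is sent to a uniformly random edge in one of two groups:
\begin{itemize}
\item the $2(q-1)$ edges between $\{0,1\}$ and $\{2,\ldots,q\}$, of total cost $z+d_1<2(q-1)$;
\item the $\binom{q-1}{2}$ edges inside $\{2,\ldots,q\}$, of total cost at most $D<q-1\leq\binom{q-1}{2}$.
\end{itemize}
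Its expected cost is therefore less than $1$, and again some $\pi$ is as required.
\end{proof}

\section{Step II: completing the proof via progressive induction}\label{sec:step2}

\begin{lemma}\label{le:delete}
Let $G$ be an $n$-vertex multicolored-$H$-free multigraph that is not $q$-partite. Let $W$ be the union of disjoint $s$-sets $W_1,\ldots,W_q$ such that all pairs between different sets have multiplicity $k$. Then
\[
e(G)-e(G-W)<k\bigl(t_q(n)-t_q(n-qs)\bigr).
\]
\end{lemma}

\begin{proof}
Let $V_i\supseteq W_i$ be the set of vertices joined with multiplicity $k$ to every vertex of $W\setminus W_i$. Each $V_i$ is independent. Indeed, if $V_1$, say, contains an edge, then map $ab$ to this edge, the rest of $U_1$ into $W_1$, and each $U_j$ with $j\geq2$ into $W_j$. All edges other than $ab$ receive multiplicity $k\geq h$, so Observation~\ref{ob:greedy} applies with $ab$ listed first. It follows that $d_W(v)=(q-1)sk$ for every $v\in V_1\cup\cdots\cup V_q$.

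We claim that every other vertex $v$ has $d_W(v)<(q-1)sk$. Suppose not, and assume that $d_{W_i}(v)$ is smallest for $i=1$. Then $d_{W_1}(v)>0$, since otherwise $v\in V_1$. For $j\geq2$ we have
\[
2d_{W_j}(v)\geq d_{W_1}(v)+d_{W_j}(v)\geq(q-1)sk-(q-2)sk=sk.
\]
By Observation~\ref{ob:half}, $W_j$ contains $m$ vertices joined to $v$ with multiplicity at least $d_H(a)$. Map $U_j$ into these vertices, $a$ to $v$, and $U_1$ into $W_1$ with $b$ going to a neighbor of $v$. List $ab$ first, then the other edges at $a$, and then the rest. Observation~\ref{ob:greedy} gives a multicolored $H$, and this contradiction proves the claim.

As $G$ is not $q$-partite, some vertex lies outside $V_1\cup\cdots\cup V_q$. Therefore
\[
e(G)-e(G-W)<k\binom q2s^2+(n-qs)(q-1)sk=k\bigl(t_q(n)-t_q(n-qs)\bigr).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
First fix $k>k^*$, so that $\kappa=k$. Put $\Delta(G):=e(G)-k\cdot t_q(|V(G)|)$. A $q$-partite multigraph on $n$ vertices has no copy of $H$ and has $\Delta\leq0$, with equality only for $k\cdot T_q(n)$. Let $\mathcal B$ be the family of multicolored-$H$-free multigraphs that have $\Delta\geq0$ and are not $q$-partite. It suffices to show that its members have bounded order.

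Let $G\in\mathcal B$ have $n\geq n_1$ vertices, where $n_1$ is given by Theorem~\ref{th:step1}. Suppose that some vertex $v$ has degree less than $\frac{q-1}{q}k(n-1)$. Since
\[
t_q(n)-t_q(n-1)=n-\lceil n/q\rceil\geq\tfrac{q-1}{q}(n-1),
\]
the set $W=\{v\}$ satisfies $\Delta(G-W)>\Delta(G)$. If there is no such vertex, then Theorem~\ref{th:step1} applies. Outcome (b) is impossible, because $\frac{q-1}{q}k>h-1$ and a clique on $qs$ vertices with multiplicities at least $h$ contains a multicolored $H$. So (a) holds, and Lemma~\ref{le:delete} gives a set $W$ of $qs$ vertices with $\Delta(G-W)>\Delta(G)$. In both cases $\Delta(G-W)>0$, so $G-W\in\mathcal B$. Lemma~\ref{le:induction} now proves the theorem for this $k$.

Finally, the threshold $n_0$ for $k_0:=\lfloor k^*\rfloor+1$ serves for every $k\geq k_0$. Indeed, any $k_0$ colors of a multicolored-$H$-free multigraph $G$ on $n\geq n_0$ vertices have at most $k_0\cdot t_q(n)$ edges in total. Averaging gives $e(G)\leq k\cdot t_q(n)$. If equality holds, then any $k_0$ colors are identical copies of $T_q(n)$, and since $k_0\geq2$, so are all $k$ colors.
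\end{proof}

\section{Concluding remarks}\label{sec:remarks}

The strict inequality $k>k^*$ was used only to exclude outcome (b) of Theorem~\ref{th:step1}. For $k\leq k^*$ that outcome is a copy of $(h-1)\cdot K_{qs}$, which can also be deleted in the induction. This gives the remaining range.

\begin{theorem}\label{th:rest}
Let $r\geq5$, let $H$ be an $r$-color-critical graph with $h$ edges, and let $n$ be sufficiently large. The unique extremal multigraph is $k\cdot T_{r-1}(n)$ if $k=k^*$, and is $(h-1)\cdot K_n$ if $h\leq k<k^*$.
\end{theorem}

The proof is in Appendix~\ref{ap}. Theorems~\ref{th:main} and~\ref{th:rest}, with the cases $r=3$ from \cite{KSSV} and $r=4$ from \cite{CKLLS}, establish Conjecture~\ref{conj}. We do not reprove those two cases: Step~I uses $q\geq4$, for example in the inequality $q-1\leq\binom{q-1}{2}$.

Our argument gives no explicit value of $n_0$, and it would be interesting to know whether a polynomial in $|V(H)|$ suffices. For non-bipartite graphs without a critical edge, neither of the two constructions is extremal when $k\geq k^*$ and $n$ is large \cite[Proposition~1.6]{CKLLS}. A conjectured formula for the general case is given in \cite{CGZ}.

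\appendix

\section{Proof of Theorem~\ref{th:rest}}\label{ap}

Nothing here is needed for Theorem~\ref{th:main}. Fix one of the finitely many $k$ with $h\leq k\leq k^*$. Then $\kappa=k^*$ and $\frac{q-1}{q}\kappa=h-1\geq k/2$.

\begin{lemma}\label{le:clique}
Let $G$ be an $n$-vertex multicolored-$H$-free multigraph, and let $W$ be a set of $qs$ vertices in which all pairs have multiplicity $h-1$. Then
\[
e(G)-e(G-W)\leq(h-1)\left(\binom n2-\binom{n-qs}{2}\right),
\]
and the inequality is strict if $G$ has a pair of multiplicity at least $h$.
\end{lemma}

\begin{proof}
Let $v\notin W$ satisfy $d_W(v)\geq(h-1)qs$. We claim that $w(vx)=h-1$ for all $x\in W$. Otherwise $w(vx)\geq h$ for some $x\in W$. By Observation~\ref{ob:half}, $W$ contains $m$ vertices joined to $v$ with multiplicity at least $d_H(a)$. Map $a$ to $v$, $b$ to $x$, and the rest of $H$ to such vertices other than $x$. List the edges at $a$ other than $ab$ first, then the edges not at $a$, and $ab$ last. Observation~\ref{ob:greedy} gives a multicolored $H$, a contradiction.

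The claim implies the inequality, with equality only if every pair meeting $W$ has multiplicity $h-1$. In that case a pair of multiplicity at least $h$ would be disjoint from $W$. Mapping $ab$ to it and the rest of $H$ into $W$, and listing $ab$ last, would give a multicolored $H$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:rest}]
Suppose first that $k=k^*$. Then $\kappa=k$, and the proof of Theorem~\ref{th:main} for fixed $k$ applies, except that outcome (b) may occur. If it occurs on a set $W$, then Lemma~\ref{le:clique} and the identity $q(h-1)=(q-1)k$ give
\[
e(G)-e(G-W)\leq(h-1)\left(\binom{qs}{2}+qs(n-qs)\right)<k\left(\binom q2s^2+(q-1)s(n-qs)\right).
\]
The right side equals $k(t_q(n)-t_q(n-qs))$. So again $\Delta(G-W)>\Delta(G)$, which is all that the induction requires.

Now let $k<k^*$, and put $\Delta(G):=e(G)-(h-1)\binom{|V(G)|}{2}$. Let $\mathcal B$ be the family of multicolored-$H$-free multigraphs that have $\Delta\geq0$ and a pair of multiplicity at least $h$. It includes every multicolored-$H$-free multigraph with $\Delta>0$. Let $G\in\mathcal B$ have $n\geq n_1$ vertices. If a vertex has degree less than $(h-1)(n-1)$, then deleting it increases $\Delta$. Otherwise Theorem~\ref{th:step1} applies. Outcome (a) is impossible since $\kappa>k$, so (b) holds, and deleting its vertex set increases $\Delta$ by Lemma~\ref{le:clique}. By Lemma~\ref{le:induction}, the members of $\mathcal B$ have bounded order.

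Hence, for large $n$, a multicolored-$H$-free multigraph with at least $(h-1)\binom n2$ edges has all multiplicities equal to $h-1$. If two pairs carry different sets of colors, then so do two pairs with a common vertex. Place a copy of $H$ so that it uses both of these pairs. Each of its $h$ edges has $h-1$ available colors, and together they have at least $h$, so Hall's theorem gives a multicolored $H$. Thus all pairs carry the same $h-1$ colors, and the multigraph is $(h-1)\cdot K_n$.
\end{proof}

\end{document}
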